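\documentclass[reqno]{amsart}
\usepackage[letterpaper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\let\eps\varepsilon
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ini}{{\rm in}}
\newcommand{\eq}{{\rm eq}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\allowdisplaybreaks

\title[Diffusive limit of radiation hydrodynamics]{Diffusive limits of radiation hydrodynamics:\\ Large boundary layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the equilibrium diffusion limit of the compressible Navier--Stokes--Fourier equations coupled with grey radiative transfer, including the radiative force and the Doppler terms, in any smooth bounded domain of $\mathbb R^3$. The wall temperature and the incoming radiation may be arbitrarily far from equilibrium with each other. The temperature, intensity, density and velocity gradient then develop boundary layers of order one. For initial data compatible with these layers at the wall, strong solutions exist as long as the limit flow is smooth. They differ from a composite approximate solution by $O(\eps)$ in every $L^p$, $p<\infty$, and this rate is optimal. The difference also tends to zero uniformly up to the boundary. No smallness, convexity or spectral assumption is made. The main tool is an $L^p$ entropy inequality built from a one-parameter family of boundary layers.
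\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Problem Statements}
Let $\Omega\subset\mathbb R^3$ be a bounded $C^\infty$ domain. A viscous, heat-conducting gas that emits and absorbs radiation is described, for $x\in\Omega$ and $\beta\in\mathbb S^2$, by
\begin{align}
&\partial_t\rho+\dv(\rho u)=0,\label{e1}\\
&\rho D_tu+\nabla(\rho T)-Lu=F:=-\eps^{-1}\av{\beta Q},\label{e2}\\
&\rho D_tT+\rho T\dv u-\Delta T=S(u):\nabla u-\eps^{-2}\av{(1-\eps\beta\cdot u)Q},\label{e3}\\
&\partial_t\psi+\eps^{-1}\beta\cdot\nabla\psi=\eps^{-2}Q.\label{e4}
\end{align}
The unknowns are the density $\rho$, the velocity $u$, the temperature $T$ and the intensity $\psi(t,x,\beta)$. We write $D_t=\partial_t+u\cdot\nabla$ and $\av f=\int_{\mathbb S^2}f\,d\beta$. The viscous stress is $S(u)=\nu(\nabla u+\nabla u^{\top})+\nu'(\dv u)I$, with $\nu>0$ and $2\nu+3\nu'\ge0$, and $Lu=\dv S(u)$. The remaining physical constants are set to one. The source
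\[
Q=\Lambda^{-3}T^4-\Lambda\psi,\qquad \Lambda=\frac{1-\eps\beta\cdot u}{\sqrt{1-\eps^2|u|^2}},
\]
is the grey emission--absorption law, Lorentz transformed to the laboratory frame and integrated in frequency \cite{MM,LMH,BD}. The mean free path is $\eps$ and the speed of light is $1/\eps$. The boundary conditions are
\begin{equation}\label{bc}
u=0,\quad T=T_b\quad\text{on }\partial\Omega,\qquad \psi=\psi_b\quad\text{on }\Gamma_-=\{(y,\beta)\in\partial\Omega\times\mathbb S^2:\mu>0\},
\end{equation}
where $\mu=\beta\cdot N(y)$ and $N$ is the inward unit normal.

As $\eps\to0$ one expects $\psi\to T_0^4$ and $(\rho,u,T)\to(\rho_0,u_0,T_0)$, where
\begin{equation}\label{lim}
\begin{aligned}
&\partial_t\rho_0+\dv(\rho_0u_0)=0,\qquad \rho_0(\partial_t+u_0\cdot\nabla)u_0+\nabla P_0=Lu_0,\\
&\partial_te_0+\dv(e_0u_0)+P_0\dv u_0=\Delta\big(T_0+\tfrac{4\pi}3T_0^4\big)+S(u_0):\nabla u_0,\\
&P_0=\rho_0T_0+\tfrac{4\pi}3T_0^4,\qquad e_0=\rho_0T_0+4\pi T_0^4.
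\end{aligned}
\end{equation}
This is the equilibrium diffusion model, with radiation pressure, radiation energy and Rosseland conductivity. If $\psi_b\ne T_b^4$, its wall temperature is determined by the \emph{nonlinear Milne problem} on $\eta>0$, in which $(t,y)$ are parameters:
\begin{equation}\label{mil}
\begin{aligned}
&\partial_\eta^2\tilde T+\av{\tilde\psi-\tilde T^4}=0,\qquad \mu\partial_\eta\tilde\psi+\tilde\psi-\tilde T^4=0,\\
&\tilde T|_{\eta=0}=T_b,\qquad \tilde\psi|_{\eta=0,\,\mu>0}=\psi_b.
\end{aligned}
\end{equation}
By Lemma \ref{lm:milne}, this problem has exactly one bounded non-negative solution, and the limit $\Theta(t,y)=\lim_{\eta\to\infty}\tilde T$ is smooth and positive. We complete \eqref{lim} by
\begin{equation}\label{limbc}
u_0=0,\qquad T_0=\Theta\qquad\text{on }\partial\Omega.
\end{equation}
Our aim is to justify \eqref{lim}, \eqref{limbc} for boundary data of any size.

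\subsection{Main results}
Fix $0<t_*<\infty$. Let $T_b>0$ and $\psi_b\ge0$ be $C^\infty$ on $[0,t_*]\times\partial\Omega$ and $[0,t_*]\times\partial\Omega\times\mathbb S^2$, respectively. Let $\rho_\ini>0$, $u_\ini$, $T_\ini>0$ be $C^\infty$ on $\overline\Omega$, and let $\psi_\ini\ge0$ be $C^\infty$ on $\overline\Omega\times\mathbb S^2$. Define $T_\eq>0$ by
\[
\rho_\ini T_\eq+4\pi T_\eq^4=\rho_\ini T_\ini+\av{\psi_\ini}.
\]
Section \ref{sec2} constructs a composite approximate solution
\begin{equation}\label{app}
\rho^a=\rho_0+\bar\rho,\quad u^a=u_0+\eps\bar u+\eps\hat u,\quad T^a=T_0+\bar T+\hat T,\quad\psi^a=T_0^4+\bar\psi+\hat\psi.
\end{equation}
The boundary layers $\bar\rho,\bar T,\bar\psi$ decay exponentially in $\operatorname{dist}(x,\partial\Omega)/\eps$, the initial layers $\hat T,\hat\psi$ decay exponentially in $t/\eps^2$, and $\bar u,\hat u$ are bounded. We prescribe
\begin{equation}\label{ic}
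(\rho,u,T,\psi)|_{t=0}=(\rho_\ini,u_\ini,T_\ini,\psi_\ini)+(0,\eps\bar u,\bar T,\bar\psi)|_{t=0}.
\end{equation}
If $\psi_b=T_b^4$ at the single time $t=0$, the last term vanishes and the data do not depend on $\eps$.

Put $\Omega_t=(0,t)\times\Omega$. For $p>5$, a \emph{strong solution} on $[0,t]$ is a solution with $0<\rho\in C([0,t];W^{1,p})$, $u,T\in W^{2,1}_p(\Omega_t)$, $\eps\max|u|<1$ and $\psi\in L^\infty$.

\begin{theorem}\label{thm}
Assume that $\psi_\ini=T_\ini^4$ on $\partial\Omega\times\mathbb S^2$. Let $(\rho_0,u_0,T_0)\in C^\infty([0,t_*]\times\overline\Omega)$, with $\rho_0,T_0>0$, solve \eqref{lim}, \eqref{limbc} with initial value $(\rho_\ini,u_\ini,T_\eq)$. For every $p\in(5,\infty)$ there are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, problem \eqref{e1}--\eqref{bc}, \eqref{ic} has a unique strong solution on all of $[0,t_*]$. The errors
\[
\sigma=\rho-\rho^a,\qquad w=u-u^a,\qquad g=T-T^a,\qquad\phi=\psi-\psi^a
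\]
satisfy
\begin{align}
&\sup_{0\le t\le t_*}\|(\sigma,w,g,\phi)(t)\|_{L^p}+\|\nabla w\|_{L^p(\Omega_{t_*})}\le C\eps,\label{main1}\\
&\|(\sigma,w,\nabla w,g,\phi)\|_{L^\infty(\Omega_{t_*}\times\mathbb S^2)}\le C\eps^{1-5/p}.\label{main2}
\end{align}
\end{theorem}

In particular, $(\rho,u,T,\psi)\to(\rho_0,u_0,T_0,T_0^4)$ locally uniformly in $(0,t_*]\times\Omega$. The flow, the boundary layers and the initial layer may all be large. The rate in \eqref{main1} is optimal (Remark \ref{rem:opt}). The smoothness of the limit flow entails the usual compatibility conditions on $\{0\}\times\partial\Omega$; data that are incompatible there are not covered.

The proof has to deal with three difficulties.

The first is the stability of a large thermal layer. The usual $L^2$ estimate produces a term of order $\eps^{-2}$ without a sign, which is why a spectral assumption is imposed in \cite{GHM}. The maximum principle cannot replace it, because the fluid has no comparison principle and feeds the thermal equations with sources controlled only in $L^p$. We embed the approximate solution in a family $(T^a_s,J^a_s)$ of approximate super- and subsolutions, and we estimate the entropy
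\[
\int s^{p-2}\int_\Omega\Big(\rho\,(T-T_s^a)_++\av{m\,(J-J_s^a)_+}\Big)dx\,ds.
\]
Here $J=\Lambda^4\psi$ is the comoving intensity and $m$ is a weight close to one. The singular exchange terms have a good sign in this entropy (Lemma \ref{lm:ent}).

The second is that the thermal layer drives a density layer of order one. It solves an evolution problem of its own, which we solve on all of $[0,t_*]$ (Lemma \ref{lm:fluid}). The coefficient $\rho$ in \eqref{e2} therefore has no modulus of continuity uniform in $\eps$, and we need estimates for the Lam\'e system that use no spatial regularity of $\rho$ (Lemma \ref{lm:lame}).

The third is that $\psi$ is singular at grazing directions, and may be discontinuous if $\Omega$ is not convex. We never differentiate $\psi$ except along rays.

\subsection{Related work}
For matter at rest, the Rosseland approximation was justified in \cite{BGP} without heat conduction, and in \cite{KS,GHM1} with conduction and without boundary layers. Ghattassi, Huo and Masmoudi analysed \eqref{mil} in \cite{GHM2}. They proved the steady diffusive limit with boundary layers in a slab \cite{GHM} and in a disk \cite{GHM3}, both under a spectral assumption on $\tilde T$. The paper \cite{GHM} is our starting point. Dematt\`e and Vel\'azquez \cite{DV} treated the steady problem without conduction in convex domains by maximum principles for the associated integral equation; Lemma \ref{lm:ray} is in the spirit of their work. Wu and Guo \cite{WG} showed that the flat kinetic layer can fail in $L^\infty$ at a curved wall. For this reason our $\bar\psi$ is transported in $\Omega$ itself.

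For a moving gas, the equilibrium diffusion limit was derived formally in \cite{LMH,BD}. Ducomet and Ne\v casov\'a \cite{DN1,DN2} obtained diffusion limits of radiative Navier--Stokes--Fourier models for well-prepared data, and Danchin and Ducomet \cite{DD} studied a barotropic model. Ju, Li and Zhang \cite{JLZ} treated the inviscid system on the torus, without Doppler terms and with a small initial layer. We know of no earlier proof of this limit for a moving gas in the presence of a kinetic boundary layer, even a small one.

Several of our tools have precedents. The $L^1$ accretivity of radiative exchange goes back to \cite{Me,BGP}. Replacing Kruzhkov's constants by a family of particular solutions is the idea of adapted entropies \cite{AP}. Identity \eqref{Kint} is a form of the classical $K$-integral. Gaussian bounds for $\rho^{-1}L$ with rough $\rho$ were proved in the whole space by Xu \cite{Xu}, using Davies' exponential weights, and Step 1 of Lemma \ref{lm:lame} is a resolvent version of that argument.

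\subsection{Plan of the paper}
Section \ref{sec2} constructs the approximate solution and the family around it. Section \ref{sec3} solves the layer problems, bounds the residuals and proves the entropy inequality. Section \ref{sec4} contains the linear estimates and the proof of Theorem \ref{thm}. Local existence for fixed $\eps$ is proved in the appendix.

\smallskip
\textbf{Notations.} Let $d(x)=\operatorname{dist}(x,\partial\Omega)$, $\eta=d/\eps$ and $\tau=t/\eps^2$. Fix $d_0>0$ such that the signed distance and the nearest boundary point $y(x)$ are smooth within distance $3d_0$ of $\partial\Omega$. The smooth cut-off $\chi=\chi(d)\in[0,1]$ equals $1$ for $d\le d_0$ and $0$ for $d\ge2d_0$. Profiles in $(y,\eta)$ are evaluated at $(y(x),d(x)/\eps)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ or $L^p(\Omega\times\mathbb S^2)$. The positive constants $c,C$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on the data, the limit flow and $p$. They do not depend on $\eps$ or on the parameters $s,\delta,t_1$ introduced below. Bounds written with $O(\cdot)$ are pointwise, and $\eps$ is always small.

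\section{Asymptotic Analysis}\label{sec2}
\subsection{Interior expansion}
Set
\[
J=\Lambda^4\psi,\qquad m=(1-\eps\beta\cdot u)\Lambda^{-4},\qquad\cT=\partial_t+\eps^{-1}\beta\cdot\nabla.
\]
Regarding $(\rho,u)$ as given coefficients, define
\[
\cR_1(T,J)=\rho D_tT-\Delta T-\eps^{-2}\av{m\Lambda(J-T^4)},\qquad \cR_2(T,J)=\cT J+\eps^{-2}\Lambda(J-T^4).
\]
Since $Q=\Lambda^{-3}(T^4-J)$, equations \eqref{e3}--\eqref{e4} become
\begin{equation}\label{com}
\cR_1(T,J)=f_1:=S(u):\nabla u-\rho T\dv u,\qquad\cR_2(T,J)=f_2:=4J\,\cT\log\Lambda.
\end{equation}
When $u$ and $\nabla u$ are bounded,
\begin{equation}\label{dop}
\begin{aligned}
&\Lambda=1-\eps\beta\cdot u+O(\eps^2),\qquad m\Lambda=1+2\eps\beta\cdot u+O(\eps^2),\\
&\cT\log\Lambda=-\beta\otimes\beta:\nabla u+O(\eps+\eps|\partial_tu|),\qquad|\cT m|\lesssim1+\eps|\partial_tu|.
\end{aligned}
\end{equation}
With $B=T_0^4$, the limiting sources are
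\[
f_1^0=S(u_0):\nabla u_0-\rho_0T_0\dv u_0,\qquad f_2^0=-4B\,\beta\otimes\beta:\nabla u_0.
\]
The interior expansion of $J$ is $B-\eps\beta\cdot\nabla B+\eps^2J_2$, where
\begin{equation}\label{J2}
J_2=f_2^0-\partial_tB+(\beta\cdot\nabla)^2B-(\beta\cdot u_0)(\beta\cdot\nabla B).
\end{equation}
As $\av{\beta\otimes\beta}=\frac{4\pi}3I$, the energy equation in \eqref{lim} is equivalent to
\begin{equation}\label{en}
\rho_0(\partial_t+u_0\cdot\nabla)T_0-\Delta T_0-\av{J_2-2(\beta\cdot u_0)(\beta\cdot\nabla B)}=f_1^0.
\end{equation}

\subsection{Boundary layer corrections}
Let $\bar T=\chi(\tilde T-\Theta)$ and $\bar B=\chi(\tilde T^4-\Theta^4)$. For each $t$, let $\bar\psi$ solve
\[
\eps\beta\cdot\nabla\bar\psi+\bar\psi=\bar B\quad\text{in }\Omega\times\mathbb S^2,\qquad\bar\psi=\psi_b-\Theta^4\quad\text{on }\Gamma_-.
\]
Let $\rho_0^b$ and $h$ be the traces of $\rho_0$ and $\dv u_0$ on $\partial\Omega$. Since $u_0$ vanishes there,
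\begin{equation}\label{tr}
\partial_t\rho_0^b+h\rho_0^b=0,\qquad u_0\cdot N=hd+O(d^2).
\end{equation}
The leading terms of \eqref{e1}--\eqref{e2} in the layer give the problem
\begin{equation}\label{fl}
\begin{aligned}
&\partial_t\tilde\rho+\partial_\eta(\tilde\rho v)=0,\qquad v=h\eta+N\cdot\tilde u,\\
&\mathbb A\,\partial_\eta\tilde u=(\tilde\rho\tilde T-\rho_0^b\Theta)N+\av{\mu\beta(\tilde\psi-\Theta^4)},\\
&\tilde\rho|_{t=0}=\rho_\ini(y),\qquad\tilde u|_{\eta=0}=0,
\end{aligned}
\end{equation}
where $\mathbb A=\nu I+(\nu+\nu')N\otimes N$. We set $\bar\rho=\chi(\tilde\rho-\rho_0^b)$ and $\bar u=\chi\tilde u$.

\subsection{Initial layer corrections}
Put $\hat B=(T_\eq+\hat T)^4-T_\eq^4$, and let $\hat T(\tau,x)$ and $\hat\psi(\tau,x,\beta)$ solve
\[
\partial_\tau\hat T+\hat T=-4\pi\hat B/\rho_\ini,\qquad\partial_\tau\hat\psi+\hat\psi=\hat B,\qquad(\hat T,\hat\psi)|_{\tau=0}=(T_\ini-T_\eq,\ \psi_\ini-T_\eq^4).
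\]
Let $\hat u=(1-e^{-\tau})\av{\beta\psi_\ini}/\rho_\ini$. The quantity $\rho_\ini\hat T+\av{\hat\psi}$ is annihilated by $\partial_\tau+1$ and starts from zero, so it vanishes. Hence
\begin{equation}\label{il}
\rho_\ini\partial_\tau\hat T=\av{\hat\psi-\hat B},\qquad\rho_\ini\partial_\tau\hat u=\av{\beta\hat\psi}.
\end{equation}
The function $T_\eq+\hat T$ stays between $T_\ini$ and $T_\eq$. Moreover, $\hat T+4\pi\hat B/\rho_\ini$ vanishes at $\hat T=0$ and has derivative at least $1$ with respect to $\hat T$. It follows that $\hat T$, $\hat\psi$ and their $(\tau,x)$-derivatives are $O(e^{-\tau/2})$. By the assumption on $\psi_\ini$, the functions $\hat T,\hat\psi,\hat u$ vanish on $\partial\Omega$, so they are also $O(d)$.

\subsection{Construction of a family of composite solutions}
We have now defined \eqref{app}. It satisfies \eqref{bc} and \eqref{ic} exactly. Let $\lambda\in(0,\frac14]$ be the exponent given by Lemma \ref{lm:fluid}. For small $s,\delta\in\mathbb R$ consider
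\begin{equation}\label{mils}
\begin{aligned}
&-\partial_\eta^2\tilde T_s-\av{\tilde\psi_s-\tilde T_s^4}=\delta e^{-\lambda\eta},\qquad\mu\partial_\eta\tilde\psi_s+\tilde\psi_s-\tilde T_s^4=\delta e^{-\lambda\eta},\\
&\tilde T_s|_{\eta=0}=T_b+s,\qquad\tilde\psi_s|_{\eta=0,\,\mu>0}=\psi_b+s.
\end{aligned}
\end{equation}
The parameter $s$ shifts the layer. The parameter $\delta$, which is suppressed in the notation, will absorb the residual inside the layer. With $\Theta_s=\lim_{\eta\to\infty}\tilde T_s$, put
\[
\vartheta_s=T_0+\chi(\Theta_s-\Theta)+(1-\chi)s,\quad B_s=\vartheta_s^4,\quad\bar T_s=\chi(\tilde T_s-\Theta_s),\quad\bar B_s=\chi(\tilde T_s^4-\Theta_s^4),
\]
and let
\begin{equation}\label{psis}
\eps\beta\cdot\nabla\bar\psi_s+\bar\psi_s=\bar B_s+\chi\delta e^{-\lambda\eta},\qquad\bar\psi_s|_{\Gamma_-}=\psi_b+s-\Theta_s^4.
\end{equation}
The family is
\[
T^a_s=\vartheta_s+\bar T_s+\hat T,\qquad J^a_s=B_s-\eps\beta\cdot\nabla B_s+\eps^2J_2+\bar\psi_s+\hat\psi.
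\]
For $s=\delta=0$ it reduces to $(T^a,\psi^a+O(\eps))$.

\section{Properties of the approximate solutions}\label{sec3}
\subsection{Boundary layer approximation}
Existence and decay for \eqref{mil} are known \cite{KS,GHM2}. We also need smooth and strictly monotone dependence on large data, so we give a full proof.

\begin{lemma}\label{lm:milne}
Problem \eqref{mil} has a unique bounded solution with $\tilde T\ge0$. It satisfies $\tilde T\ge c$ and
\begin{equation}\label{Kint}
\tilde T+\av{\mu^2\tilde\psi}=\Theta+\tfrac{4\pi}3\Theta^4.
\end{equation}
For each $\lambda\in(0,\frac14]$ there is $s_0\in(0,1]$ such that this solution extends to a family of bounded solutions of \eqref{mils}, for $|s|,|\delta|\le s_0$, with the following properties. The limit $\Theta_s$ is smooth in $(t,y,s,\delta)$. For $l\le2$ and every multi-index $\gamma$,
\begin{equation}\label{dec}
|\partial_{t,y}^\gamma\partial_\eta^l(\tilde T_s-\Theta_s)|\le C_\gamma\,\omega,\qquad\omega:=e^{-\eta/2}+|\delta|e^{-3\lambda\eta/4},
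\end{equation}
where the first term of $\omega$ bounds the value at $\delta=0$ and the second bounds the remainder. Finally,
\begin{equation}\label{mono}
\tilde T_s-\tilde T=sZ+O(s^2+|\delta|)\quad\text{with }c\le Z(t,y,\eta)\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_n(\eta)=\int_0^1\mu^{n-2}e^{-\eta/\mu}d\mu$ and
\[
K_nf(\eta)=2\pi\int_0^\infty E_n(|\eta-\xi|)f(\xi)\,d\xi,\qquad G_n(\eta)=\int_{\mu>0}\mu^{n-1}\psi_be^{-\eta/\mu}d\beta.
\]
Solving the transport equation gives $\av{\mu^{n-1}\tilde\psi}=K_n\tilde T^4+G_n$ for $n=1,3$. Also $(K_3f)''=K_1f-4\pi f$ and $G_3''=G_1$. Thus \eqref{mil} is equivalent to
\begin{equation}\label{red}
(\tilde T+K_3\tilde T^4+G_3)''=0,\qquad\tilde T(0)=T_b.
\end{equation}

\emph{Step 1: Comparison.} Let $a\ge0$ be bounded and continuous, and let $\zeta\in C^2$ be bounded with $(\zeta+K_3(a\zeta))''\ge0$ and $\zeta(0)\le0$. We claim that $\zeta\le0$. Kato's inequality gives $(\zeta_+)''\ge4\pi a\zeta_+-K_1(a\zeta_+)$. So $U=\zeta_++K_3(a\zeta_+)$ is convex and bounded, and hence non-increasing. Since $\zeta_+(0)=0$,
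\[
0\ge U'(0+)\ge2\pi\int_0^\infty E_2\,a\zeta_+\,d\xi.
\]
Therefore $a\zeta_+=0$. Then $\zeta_+=U$ is non-increasing and must vanish. Applying this to the difference of two solutions of \eqref{red} proves uniqueness.

\emph{Step 2: A weighted estimate.} For $0<\alpha<1$, let $Y_\alpha$ be the space of continuous $f$ with $e^{\alpha\eta}f\in L^2\cap L^\infty$. Let $X_\alpha$ consist of the sums of a constant and a function $f$ with $f,f',f''\in Y_\alpha$. Suppose that $a$ is continuous and $c\le a\le C$. The Fourier transform of $e^{\pm\alpha\eta}E_3(|\eta|)$ is
\[
2\int_0^1\frac{\mu^2\,d\mu}{1+\mu^2(\xi\pm i\alpha)^2},
\]
whose real part is positive. By the Lax--Milgram lemma, $f\mapsto f/a+K_3f$ is invertible on both $e^{-\alpha\eta}L^2$ and $e^{\alpha\eta}L^2$. The second space contains the first one and all bounded functions. Moreover, $K_3$ maps the first space into $Y_\alpha$. Hence for $H\in Y_\alpha$ the equation $f/a+K_3f=H$ has a unique bounded solution, and this solution lies in $Y_\alpha$.

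\emph{Step 3: Existence and decay.} Let $M=\max(T_b,\sup_\beta\psi_b^{1/4})$ and $A=16\pi M^3$. Starting from $\zeta_0=0$, take the bounded solutions of
\[
-\zeta_{n+1}''+A\zeta_{n+1}=A\zeta_n-4\pi\zeta_n^4+K_1\zeta_n^4+G_1,\qquad\zeta_{n+1}(0)=T_b.
\]
The right side is monotone in $\zeta_n\in[0,M]$, and $K_1M^4+G_1\le4\pi M^4$. So $\zeta_n$ increases to a solution $\tilde T\in[0,M]$. The function $\tilde T+K_3\tilde T^4+G_3$ is bounded and affine, hence a constant, and this constant is at least $T_b$. Writing it as $\Theta+\frac{4\pi}3\Theta^4$ with $\Theta>0$ gives \eqref{Kint}. Since $E_1\ge E_3$ and $G_1\ge G_3$,
\[
-\tilde T''+(1+A)\tilde T\ge\tilde T+K_3\tilde T^4+G_3\ge T_b.
\]
Thus $\tilde T\ge T_b/(1+A)$. Next, $f=\tilde T^4-\Theta^4$ satisfies $f/a+K_3f=O(e^{-\eta})$ with $a=(\tilde T+\Theta)(\tilde T^2+\Theta^2)$. By Step 2 and \eqref{red}, $\tilde T\in X_\alpha$ for every $\alpha<1$, and its limit is $\Theta$.

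\emph{Step 4: Dependence on the parameters.} The map $\zeta\mapsto((\zeta+K_3\zeta^4)'',\zeta(0))$ is smooth from $X_\alpha$ to $Y_\alpha\times\mathbb R$. Its derivative at $\tilde T$ is
\[
\zeta\mapsto\big((\zeta+K_3(a\zeta))'',\zeta(0)\big),\qquad a=4\tilde T^3,
\]
and is injective by Step 1. To see that it is onto, let $f\in Y_\alpha$ and take $H\in Y_\alpha$ with $H''=f$. Step 2 gives $\zeta^1,\zeta^2\in X_\alpha$ with
\[
\zeta^1+K_3(a\zeta^1)=H,\qquad\zeta^2+K_3(a\zeta^2)=1;
\]
for $\zeta^2$ one first subtracts the constant $(1+\frac{16\pi}3\Theta^3)^{-1}$. Injectivity shows that $\zeta^2(0)\ne0$. Adding a multiple of $\zeta^2$ to $\zeta^1$ therefore produces any boundary value.

In a smooth local frame containing $N(y)$, one sees that $G_1\in Y_\alpha$ depends smoothly on $(t,y)$. Problem \eqref{mils} adds $2\pi sE_2+\delta(I+K_1)e^{-\lambda\eta}$ to the left side of \eqref{red}. We apply the implicit function theorem with $\alpha=3\lambda/4$, and with $\alpha=1/2$ when $\delta=0$. By uniqueness and compactness, the local branches form one smooth family. This proves \eqref{dec} and the expansion in \eqref{mono}, where
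\[
(Z+K_3(aZ)+2\pi E_4)''=0,\qquad Z(0)=1.
\]
Step 1 gives $Z\ge0$. As in Step 3, we deduce $-Z''+(1+A)Z\ge1$, and so $Z\ge1/(1+A)$.
\end{proof}

\begin{lemma}\label{lm:fluid}
Problem \eqref{fl} has a solution on $[0,t_*]$ with $c\le\tilde\rho\le C$. There is $\lambda\in(0,\frac14]$ such that, if $\partial$ is $\partial_t$ or any derivative of order $0$, $1$ or $2$ in $(y,\eta)$, then
\[
|\partial(\tilde\rho-\rho_0^b)|+|\partial_\eta\tilde u|+|\nabla_{y,\eta}\partial_\eta\tilde u|\lesssim e^{-2\lambda\eta},\qquad|\partial\tilde u|\lesssim1.
\]
\end{lemma}

\begin{proof}
Let $\nu_*=2\nu+\nu'$ and $b=\nu_*h-\rho_0^b\Theta$. By \eqref{Kint}, the normal component of the second equation in \eqref{fl} is
\begin{equation}\label{nor}
\nu_*\partial_\eta v=\tilde\rho\tilde T+b-(\tilde T-\Theta).
\end{equation}
We look for the flow $\eta=X(t,y,z)$ of $v$. With $V=\partial_zX$, conservation of mass reads $\tilde\rho(X)=\rho_\ini(y)/V$, and \eqref{nor} becomes
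\begin{equation}\label{V}
\nu_*\partial_tV=\rho_\ini\tilde T(X)+\big(b+\Theta-\tilde T(X)\big)V,\qquad V|_{t=0}=1,\qquad X=\int_0^zV\,dz'.
\end{equation}
For any given $X\ge0$, this is a linear ODE with a bounded coefficient and a bounded positive source. Hence $c\le V\le C$ on $[0,t_*]$, with constants independent of $X$. On the set of such $V$ we have $X\ge cz$, and the map $V\mapsto\tilde T(X)$ is Lipschitz in the supremum norm because $ze^{-cz/2}$ is bounded. Picard iteration therefore solves \eqref{V} on $[0,t_*]$. As \eqref{V} is a Volterra system whose coefficients are $C^2$ in $(y,X)$, the solution is $C^2$ in $(y,z)$.

By \eqref{tr}, the function $W=V-\rho_\ini/\rho_0^b$ satisfies
\[
\nu_*\partial_tW=bW+(\rho_\ini-V)(\tilde T(X)-\Theta),\qquad W|_{t=0}=0.
\]
We have $\partial_zX=V$ and $|\nabla_y^lX|\le z\sup_z|\nabla_y^lV|$. Differentiating, we obtain successively for $l=0,1,2$
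\[
|\partial_t\nabla_{y,z}^lW|\lesssim|\nabla_{y,z}^lW|+(1+z)^2e^{-cz/2}\Big(1+\sup_z|\nabla_y^lW|\Big).
\]
Gronwall's lemma shows first that $\nabla_{y,z}^lW$ is bounded, and then that it is $O((1+z)^2e^{-cz/2})$. The same bound holds for $\partial_tW$. The inverse $z(t,y,\eta)$ of $X$ is comparable to $\eta$, and its derivatives $\partial z$ grow at most polynomially. This proves the bounds on $\tilde\rho$ for a small $\lambda$.

Define $\tilde u$ by integrating the second equation of \eqref{fl}. By \eqref{nor}, $h\eta+N\cdot\tilde u$ is the velocity of the flow $X$, as required. In a local frame, the moment $\av{\mu\beta(\tilde\psi-\Theta^4)}$ and its $(t,y)$-derivatives are $O(e^{-\eta/2})$. So is its $\eta$-derivative, which equals $-\av{\beta\tilde\psi}$. The bounds on $\tilde u$ follow.
\end{proof}

The next lemma compares transport in $\Omega$ with transport in the tangent half-space.

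\begin{lemma}\label{lm:ray}
For $|s|,|\delta|\le s_0$,
\[
|\bar\psi_s|+|\partial_t\bar\psi_s|\lesssim\omega,\qquad\av{|\bar\psi_s-\chi(\tilde\psi_s-\Theta_s^4)|}\lesssim\eps(1+\eta)\omega.
\]
\end{lemma}

\begin{proof}
By linearity and \eqref{dec}, it suffices to consider
\[
\eps\beta\cdot\nabla\varphi+\varphi=\chi f(y,\eta),\qquad\varphi|_{\Gamma_-}=b(y,\beta),
\]
where $|f|+|\nabla_{y,\eta}f|\le e^{-\alpha\eta}$, $0<\alpha\le\frac12$ and $|b|+|\nabla_yb|\le1$. Let $\tilde\varphi$ be the bounded half-space solution with the same $f$ and $b$.

Let $x_r=x-\eps r\beta$, and let $\ell$ be the first $r>0$ with $x_r\in\partial\Omega$. Then $\varphi=\int_0^\infty e^{-r}I\,dr$, where $I=(\chi f)(x_r)$ for $r<\ell$ and $I=b(x_\ell,\beta)$ for $r\ge\ell$. Likewise $\tilde\varphi=\int_0^\infty e^{-r}\tilde I\,dr$, where $\tilde I=f(y,\eta-r\mu)$ if $r\mu<\eta$ and $\tilde I=b(y,\beta)$ otherwise. In both cases the wall is reached only for $r\ge\eta$, so $|I|,|\tilde I|\le e^{-\alpha(\eta-r)}$. Hence $|\varphi|+|\tilde\varphi|\lesssim e^{-\alpha\eta}$. This proves the first estimate. It also proves the second where $\eps\eta\ge d_0/2$.

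Let $\eps\eta<d_0/2$. The range $\eps r>d_0/2$ contributes $O(\eps e^{-\alpha\eta})$. For smaller $r$, the signed distance of $x_r$ divided by $\eps$ differs from $\eta-r\mu$ by at most $C_0\eps r^2$, and $|y(x_r)-y|\lesssim\eps r$.

If $\eta-r\mu>C_0\eps r^2$, the concave function $r'\mapsto\eta-r'\mu-C_0\eps r'^2$ is positive on $[0,r]$, so neither ray has reached the wall. If $\eta-r\mu<-C_0\eps r^2$, both have. In either case
\[
|I-\tilde I|\lesssim\eps(r+r^2)e^{-\alpha(\eta-r)}.
\]
For fixed $r$, the remaining directions satisfy $|\mu-\eta/r|\le C_0\eps r$ and so have area $O(\eps r)$. Integration in $\beta$ and $r$ completes the proof.
\end{proof}

\subsection{Residual Estimates}
The functions $\rho^a$, $T_0+\bar T$ and $T^a$ lie in $[c,C]$. Indeed, where $d\le\sqrt\eps$ they differ by $O(\sqrt\eps)$ from $\tilde\rho$ or $\tilde T$. Elsewhere the boundary layers are $o(1)$, and $T_0+\hat T$ is close to $T_\eq+\hat T$ for $t\le\eps$ and to $T_0$ for $t\ge\eps$. The preceding lemmas also give
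\begin{equation}\label{bds}
\begin{aligned}
&|\partial_t\rho^a|+|\nabla u^a|+\eps|\nabla^2u^a|+\eps|\nabla T^a|\lesssim1,\qquad|\partial_tu^a|\lesssim1+\eps^{-1}e^{-\tau},\\
&|\nabla\rho^a|+\eps|\nabla^2\rho^a|\lesssim1+\eps^{-1}e^{-\lambda\eta}\lesssim\min(\eps^{-1},d^{-1}).
\end{aligned}
\end{equation}

\begin{lemma}\label{lm:resf}
Let $F^a=-\frac{4\pi}3\nabla B+\eps^{-1}\av{\beta(\bar\psi+\hat\psi)}$ and
\[
R_\rho=\partial_t\rho^a+\dv(\rho^au^a),\qquad R_u=\rho^a(\partial_t+u^a\cdot\nabla)u^a+\nabla(\rho^aT^a)-Lu^a-F^a.
\]
Then $|R_\rho|+\eps|\nabla R_\rho|\lesssim\eps$ and $|R_u|\lesssim\eps+e^{-\lambda\eta}+e^{-\lambda\tau}$.
\end{lemma}

\begin{proof}
Write $\nabla=\eps^{-1}N\partial_\eta+\nabla'$, where $\nabla'$ is the gradient in $x$ at fixed $\eta$. Where $\chi=1$, we subtract the continuity equations of \eqref{lim} and \eqref{fl} and use \eqref{tr} to get
\begin{align*}
R_\rho={}&\big(\eps^{-1}(u_0\cdot N-hd)+\hat u\cdot N\big)\partial_\eta\bar\rho+u^a\cdot\nabla'\bar\rho+\bar\rho\,\big(\dv u_0-h+\eps\nabla'\!\cdot(\tilde u+\hat u)\big)\\
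&+(\rho_0-\rho_0^b)N\cdot\partial_\eta\tilde u+\eps\nabla'\!\cdot\big(\rho_0(\tilde u+\hat u)\big).
\end{align*}
The factors $\hat u$, $u^a$, $\dv u_0-h$ and $\rho_0-\rho_0^b$ are $O(\eps\eta)$ and have bounded gradients. The factor $\eps^{-1}(u_0\cdot N-hd)$ is $O(\eps\eta^2)$, and its gradient is $O(\eta)$. Lemma \ref{lm:fluid} now gives the first bound. Where $\chi<1$, we have $R_\rho=\eps\dv(\rho_0(\bar u+\hat u))$ up to terms that are exponentially small together with their gradients.

Modulo $O(\eps+e^{-\lambda\eta}+e^{-\lambda\tau})$, we have
\begin{align*}
\rho^a(\partial_t+u^a\cdot\nabla)u^a&\equiv\rho_0(\partial_t+u_0\cdot\nabla)u_0+\eps^{-1}\av{\beta\hat\psi},\\
\nabla(\rho^aT^a)&\equiv\nabla(\rho_0T_0)+\eps^{-1}\chi N\partial_\eta(\tilde\rho\tilde T),\\
Lu^a&\equiv Lu_0+\eps^{-1}\chi\mathbb A\partial_\eta^2\tilde u,\\
F^a&\equiv-\tfrac{4\pi}3\nabla B+\eps^{-1}\chi\av{\beta\tilde\psi}+\eps^{-1}\av{\beta\hat\psi}.
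\end{align*}
The first line uses \eqref{il} and $|\rho^a-\rho_\ini|\lesssim\eps^2\tau$. The second uses $\hat T=O(\eps\eta)$, and the last uses Lemma \ref{lm:ray}. The interior terms cancel by \eqref{lim}. The layer terms cancel because \eqref{fl} implies $\mathbb A\partial_\eta^2\tilde u=N\partial_\eta(\tilde\rho\tilde T)-\av{\beta\tilde\psi}$.
\end{proof}

Put $k(t)=1+\eps^{-2}e^{-\lambda\tau}$. Note that $\int_0^{t_*}k\,dt\le t_*+1/\lambda$.

\begin{lemma}\label{lm:rest}
Suppose that the coefficients of $\cR_1,\cR_2$ satisfy $|u|\lesssim1$ and $|\rho-\rho_\ini|\lesssim t$. Then, for $|s|,|\delta|\le s_0$ and $i=1,2$,
\begin{equation}\label{res}
\big|\cR_i(T^a_s,J^a_s)-f_i^0-\eps^{-2}\delta e^{-\lambda\eta}\big|\lesssim\frac{e^{-\lambda\eta}+\delta^2}{\eps}+(|s|+|\delta|+\eps)k+|\rho-\rho^a|+|u-u^a|.
\end{equation}
After decreasing $s_0$, there is $C_1$ such that, whenever $C_1(\eps+|\delta|)\le|s|\le s_0$,
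\begin{equation}\label{ord}
T^a_s>0,\qquad c\le\frac{T^a_s-T^a}s\le C,\qquad c\le\frac{J^a_s-\psi^a}s\le C.
\end{equation}
\end{lemma}

\begin{proof}
We have $\hat T=O(\eps\eta)$ and $\vartheta_s-T_\eq=O(|s|+|\delta|+t)$. Also $\vartheta_s-\Theta_s=O(\eps\eta)$ where $\chi=1$, and $\eps\eta\ge d_0$ elsewhere. Expanding the fourth powers gives
\begin{align}
(\vartheta_s+\bar T_s)^4&=B_s+\bar B_s+O(\eps\eta\omega),\label{q1}\\
(T^a_s)^4&=B_s+\bar B_s+\hat B+O\big(\eps\eta\omega+(|s|+|\delta|+t)e^{-\tau/2}\big).\label{q2}
\end{align}
Let $\equiv$ denote equality up to terms bounded by the right side of \eqref{res}. Terms of size $\eps^{-1}(1+\eta)\omega$ are of this kind, since
\[
(1+\eta)\omega\lesssim e^{-\lambda\eta}+|\delta|e^{-\lambda\eta/2}\lesssim e^{-\lambda\eta}+\delta^2.
\]
So are $\eps^{-1}(1+\tau)e^{-\tau/2}$ and $\eps^{-2}(1-\chi)e^{-\lambda\eta}$. By \eqref{q2},
\[
\eps^{-2}\big(J^a_s-(T^a_s)^4\big)\equiv\Sigma:=-\eps^{-1}\beta\cdot\nabla B_s+J_2+\eps^{-2}(\bar\psi_s-\bar B_s)+\eps^{-2}(\hat\psi-\hat B).
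\]
From the first line of \eqref{dop}, equation \eqref{psis} and the equation for $\hat\psi$,
\begin{align*}
\Lambda\Sigma&\equiv\Sigma+(\beta\cdot u_0)(\beta\cdot\nabla B),\\
\cT J^a_s&\equiv\partial_tB-(\beta\cdot\nabla)^2B+J_2-\Sigma+\eps^{-2}\delta e^{-\lambda\eta}.
\end{align*}
Adding these and using \eqref{J2} proves \eqref{res} for $i=2$. Next, Lemma \ref{lm:ray} and the bound $|\rho-\rho_\ini|\lesssim\eps^2\tau$ give
\begin{align*}
\av{m\Lambda\Sigma}&\equiv\av{J_2-2(\beta\cdot u_0)(\beta\cdot\nabla B)}+\eps^{-2}\chi\av{\tilde\psi_s-\tilde T_s^4}+\eps^{-2}\av{\hat\psi-\hat B},\\
(\rho D_t-\Delta)T^a_s&\equiv\rho_0(\partial_t+u_0\cdot\nabla)T_0-\Delta T_0-\eps^{-2}\chi\partial_\eta^2\tilde T_s+\eps^{-2}\rho_\ini\partial_\tau\hat T.
\end{align*}
The case $i=1$ follows from \eqref{en}, \eqref{il} and \eqref{mils}.

Since $T^a_s-T^a=\chi(\tilde T_s-\tilde T)+(1-\chi)s$, the assertions on $T^a_s$ follow from \eqref{mono}. The function $\varphi=B_s+\bar\psi_s-B-\bar\psi$ equals $s$ on $\Gamma_-$. By \eqref{q1} it satisfies
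\[
\eps\beta\cdot\nabla\varphi+\varphi=(T_0+\bar T+T^a_s-T^a)^4-(T_0+\bar T)^4+O(\eps+|\delta|).
\]
Integration along rays gives $c\le\varphi/s\le C$ if $C_1$ is large. Finally, $J^a_s-\psi^a=\varphi+O(\eps)$.
\end{proof}

\subsection{An inequality}
Consider a strong solution of \eqref{e1}--\eqref{bc}, \eqref{ic} on $[0,t_1]$, $t_1\le t_*$, such that
\begin{equation}\label{boot}
|\sigma|+|w|+|\nabla w|+|g|\le\kappa\quad\text{in }\Omega_{t_1}.
\end{equation}
Here $\kappa\le1$ is independent of $\eps$ and is at most half the lower bound of $\rho^a$ and $T^a$. Then $\rho,T\in[c,C]$, and $u,\nabla u$ are bounded. Integrating \eqref{e1} and \eqref{e4} along their characteristics, we get
\begin{equation}\label{cons}
|\rho-\rho_\ini|+|\sigma|\lesssim t,\qquad|\psi|\lesssim1,\qquad J=\psi^a+\phi+O(\eps).
\end{equation}
By \eqref{q2}, $\eps^2\cT\phi+\phi=T^4-(T^a)^4+O(\eps)$. Since $\phi$ has zero initial and inflow data,
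\begin{equation}\label{phiinf}
|\phi|\lesssim\eps+\|g\|_{L^\infty(\Omega_{t_1})}.
\end{equation}

\begin{lemma}\label{lm:ent}
Assume \eqref{boot} and let $H=|g|+|\phi|$. For $t\le t_1$,
\[
\|H(t)\|_p^p\lesssim\eps^p+\int_0^t\Big(k\|H\|_p^p+\|\sigma\|_p^p+\|\nabla w\|_p^p+\eps^p\|\partial_tw\|_p^p\Big)dt'.
\]
\end{lemma}

\begin{proof}
Let $r=H+|\sigma|+|w|+|\nabla w|+\eps|\partial_tw|$. By \eqref{dop}, \eqref{bds} and \eqref{cons},
\[
|f_i-f_i^0|\lesssim r+e^{-\lambda\eta}+\eps k,\qquad i=1,2.
\]
Put $g_s=T-T^a_s$, $\phi_s=J-J^a_s$ and $b_s=T^4-(T^a_s)^4$. Take $\delta=K\eps$. Then the term $\eps^{-2}\delta e^{-\lambda\eta}$ in \eqref{res} equals $K\eps^{-1}e^{-\lambda\eta}$. The constant in \eqref{res} is independent of $\delta$, so we can fix $K$ such that this term dominates all errors of size $\eps^{-1}e^{-\lambda\eta}$. Note also that $\delta^2/\eps=K^2\eps$.

Let $K_1\eps\le s\le s_0$, where $K_1\ge1$ is a large constant. Subtracting \eqref{res} from \eqref{com} gives
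\begin{align}
\rho D_tg_s-\Delta g_s-\eps^{-2}\av{m\Lambda(\phi_s-b_s)}&\le C\av{r+sk},\label{k1}\\
\cT\phi_s+\eps^{-2}\Lambda(\phi_s-b_s)&\le C(r+sk).\label{k2}
\end{align}
By \eqref{ord} and \eqref{cons},
\begin{equation}\label{sand}
g-Cs\le g_s\le g-cs,\qquad\phi-Cs\le\phi_s\le\phi-cs.
\end{equation}
In particular, $g_s<0$ on $\partial\Omega$, $\phi_s<0$ on $\Gamma_-$, and both are negative at $t=0$.

Multiply \eqref{k1} by $1_{\{g_s>0\}}$ and \eqref{k2} by $m1_{\{\phi_s>0\}}$, integrate, and add. Since $g_s$ and $b_s$ have the same sign, the singular terms combine into the integral of
\[
\eps^{-2}m\Lambda\,(\phi_s-b_s)\big(1_{\{\phi_s>0\}}-1_{\{b_s>0\}}\big)\ge0.
\]
The Laplacian contributes a non-negative term by Kato's inequality. By \eqref{e1}, $\int\rho D_t(g_s)_+=\frac d{dt}\int\rho(g_s)_+$. The function $\phi_s$ is absolutely continuous along almost every ray, and
\[
m1_{\{\phi_s>0\}}\cT\phi_s=\cT\big(m(\phi_s)_+\big)-(\phi_s)_+\cT m.
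\]
The last term is $O(r1_{\{\phi_s>0\}})$, because $(\phi_s)_+\le|\phi|\lesssim1$ and $|\cT m|\lesssim1+\eps|\partial_tw|$. The inflow term vanishes and the outflow term is non-negative. Using \eqref{sand}, we arrive at
\[
\iint\big((g-Cs)_++(\phi-Cs)_+\big)(t)\,d\beta\,dx\lesssim\int_0^t\iint(r+sk)1_{\{H>cs\}}\,d\beta\,dx\,dt'.
\]
Replacing $(s,\delta)$ by $(-s,-\delta)$ gives the same inequality for $-g$ and $-\phi$.

Now multiply by $s^{p-2}$ and integrate over $[K_1\eps,s_0]$. For $a$ in a fixed bounded set,
\[
a_+^p\lesssim\eps^p+\int_{K_1\eps}^{s_0}s^{p-2}(a-Cs)_+\,ds.
\]
Indeed, either $a_+\lesssim\eps$, or we may restrict the integral to $[c'a,2c'a]$ with a small fixed $c'$. Hence
\[
\|H(t)\|_p^p\lesssim\eps^p+\int_0^t\iint\big(rH^{p-1}+kH^p\big)\,d\beta\,dx\,dt'.
\]
The inequalities of Young and Poincar\'e complete the proof.
\end{proof}

\section{Diffusive Limit}\label{sec4}
\subsection{Linearized system}
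For $1<q<\infty$ let $\mathcal D_q=W^{2,q}\cap W_0^{1,q}(\Omega)$. We use three known results.
\begin{enumerate}
\item[(a)] The operators $L$ and $\Delta$ are isomorphisms from $\mathcal D_q$ to $L^q$ \cite{ADN}.
\item[(b)] The complex interpolation space $[L^q,\mathcal D_q]_{1/2}$ is $W_0^{1,q}$ \cite{Se}.
\item[(c)] A family of operators on $L^q(\Omega)$ is called $R$-bounded if $\|(\sum|M_jf_j|^2)^{1/2}\|_q\le C\|(\sum|f_j|^2)^{1/2}\|_q$ for all finite selections $M_j$ from the family. Let $\mathcal M$ be a $C^1$ operator-valued function on $\mathbb R\setminus\{0\}$ such that $\{\mathcal M(\xi)\}$ and $\{\xi\mathcal M'(\xi)\}$ are $R$-bounded. Then $\mathcal M$ is a Fourier multiplier on $L^q(\mathbb R;L^q(\Omega))$, with norm controlled by the $R$-bounds \cite{We}.
\end{enumerate}

\begin{lemma}\label{lm:lame}
Let $2<p<\infty$ and $M\ge1$. There are $\kappa_0,C>0$ with the following property. Suppose that $t\le t_*$ and that, in $\Omega_t$, the pair $(\rho,u)$ satisfies \eqref{e1} and
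\[
M^{-1}\le\rho\le M,\qquad|u|\le M,\qquad|\rho(t',x)-\rho(t'',x)|\le M|t'-t''|+\kappa_0,
\]
with $\rho$ continuous on $\overline{\Omega_t}$. Let $w\in W_p^{2,1}(\Omega_t)$ have zero initial and boundary values, and let $\rho D_tw-Lw=f'+f''$ with $f',f''\in L^p(\Omega_t)$. Then, with all norms taken over $\Omega_t$,
\begin{align}
\|w\|_{W_p^{2,1}}&\le C\|f'+f''\|_{L^p},\label{mr}\\
\|w\|_{L^\infty L^p}+\|\nabla w\|_{L^p}&\le C\|f'\|_{L^pW^{-1,p}}+C\|f''\|_{L^p}^{1/2}\|f''\|_{L^1L^p}^{1/2}.\label{wk}
\end{align}
The same holds with $\Delta$ in place of $L$.
\end{lemma}

\begin{proof}
\emph{Step 1: The case $\rho=\rho(x)$, $u=0$.} The operator $\mathcal A=-\rho^{-1}L$ with domain $\mathcal D_2$ is positive and self-adjoint in $L^2(\rho\,dx)$. By the spectral theorem and (a), for real $\xi$ and $\zeta\in\mathcal D_2$,
\begin{equation}\label{rsv}
|\xi|\|\zeta\|_2+|\xi|^{1/2}\|\nabla\zeta\|_2+\|\zeta\|_{H^2}\le C\|(i\xi\rho-L)\zeta\|_2.
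\end{equation}
Fix $x_0\in\Omega$ and $a\in(0,1)$, and let $\varpi=\exp(-a\sqrt{1+|\xi||x-x_0|^2})$. Then
\[
|[L,\varpi]\zeta|\le Ca\big(|\xi|^{1/2}|\nabla(\varpi\zeta)|+|\xi||\varpi\zeta|\big).
\]
Apply \eqref{rsv} to $\varpi\zeta$, where $\zeta=(i\xi+\mathcal A)^{-1}f$. For a small fixed $a$ the commutator is absorbed, and we get $|\xi|\|\varpi\zeta\|_2+\|\varpi\zeta\|_{H^2}\le C\|\varpi f\|_2$. In three dimensions $\|\cdot\|_\infty\le C\|\cdot\|_2^{1/4}\|\cdot\|_{H^2}^{3/4}$. Hence $\mathcal M(\xi)=i\xi(i\xi+\mathcal A)^{-1}$ satisfies
\[
|\mathcal M(\xi)f(x_0)|^2\le C|\xi|^{3/2}\int_\Omega e^{-2a|\xi|^{1/2}|x-x_0|}|f(x)|^2dx.
\]
For $\varphi\ge0$, with Hardy--Littlewood maximal function $\varphi^*$, this implies
\[
\int\sum_j|\mathcal M(\xi_j)f_j|^2\varphi\le C\int\sum_j|f_j|^2\varphi^*.
\]
Taking $\varphi\in L^{(p/2)'}$ shows that $\{\mathcal M(\xi)\}$ is $R$-bounded on $L^p$. The adjoint of $\mathcal M(\xi)$ with respect to $\rho\,dx$ is $\mathcal M(-\xi)$, so the family is also $R$-bounded on $L^{p'}$. Moreover, $\xi\mathcal M'=\mathcal M-\mathcal M^2$. The multiplier $\mathcal M$ sends $f/\rho$ to $\partial_tw$, where $w$ solves $\rho\partial_tw-Lw=f$ with zero data. By (c), (a) and density, this problem is solvable with $\|w\|_{W_q^{2,1}}\le C\|f\|_{L^q}$ for $q=p,p'$. The constant depends on $\rho$ only through $M$.

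\emph{Step 2: Variable coefficients.} Extend the coefficients to $(0,t_*)$ by keeping $\rho$ fixed and setting $u=0$ after time $t$, and extend $f',f''$ by zero. The bounds and \eqref{e1} remain valid. On an interval of length $\ell\le1$, freeze $\rho$ at one time $t_0$. On functions with zero initial value, the perturbation $(\rho-\rho(t_0))\partial_t+\rho u\cdot\nabla$ has norm at most $C(\kappa_0+\ell^{1/2})$ from $W_q^{2,1}$ to $L^q$. Fix $\kappa_0$ and $\ell$ small. Neumann series on finitely many overlapping intervals then give a bounded solution operator $\mathcal G:L^p\to W_p^{2,1}$ for $\rho D_t-L$ on $\Omega_{t_*}$. In the same way, the problem $-\rho D_t\zeta-L\zeta=\varphi$ with zero final and boundary values has a solution with $\|\zeta\|_{W_{p'}^{2,1}}\le C\|\varphi\|_{L^{p'}}$.

By \eqref{e1}, $\iint\rho D_t(w\cdot\zeta)=0$. Hence
\[
\iint w\cdot\varphi=\iint(\rho D_tw-Lw)\cdot\zeta.
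\]
This identity holds on any time interval and gives uniqueness for the forward problem. Thus \eqref{mr} follows.

\emph{Step 3: Interpolation.} Since $\zeta$ is bounded in $L^{p'}\mathcal D_{p'}\cap L^\infty L^{p'}$, the same identity gives
\[
\|\mathcal Gf\|_{L^p}\le C\|f\|_{L^p(\mathcal D_{p'}^*)},\qquad\|\mathcal Gf\|_{L^p}\le C\|f\|_{L^1L^p}.
\]
Interpolate the first bound with \eqref{mr}, using (b) and its dual. We find that $\mathcal G$ maps $L^pW^{-1,p}$ into $L^pW^{1,p}\cap H^{1/2,p}(0,t_*;L^p)$. As $p>2$, the latter space embeds in $L^\infty L^p$. This proves \eqref{wk} for $\mathcal Gf'$. For $\mathcal Gf''$, the same interpolation spaces show that the left side of \eqref{wk} is at most $C\|\mathcal Gf''\|_{L^p}^{1/2}\|\mathcal Gf''\|_{W_p^{2,1}}^{1/2}$. The second bound and \eqref{mr} finish the proof.
\end{proof}

\subsection{Nonlinear system}
\begin{proof}[Proof of Theorem \ref{thm}]
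Under \eqref{boot}, the bounds \eqref{bds} show that $(\rho,u)$ satisfies the hypotheses of Lemma \ref{lm:lame}, with $M$ independent of $\eps$ and $\kappa$, provided that $2\kappa\le\kappa_0$. Fix such a $\kappa$. Consider a strong solution on $[0,t_1]$ that satisfies \eqref{boot}. All errors vanish at $t=0$, and $w,g$ vanish on $\partial\Omega$. For $t\le t_1$ set
\[
Y(t)=\|\sigma\|_p+\eps\|\nabla\sigma\|_p+\|w\|_p+\|g\|_p+\|\phi\|_p,\qquad\cY(t)=\eps+\|Y\|_{L^p(0,t)}.
\]
Space-time norms below are taken over $\Omega_t$.

\emph{Step 1: Derivatives of the temperature.} Subtract \eqref{res}, with $i=1$ and $s=\delta=0$, from \eqref{com}. This gives $\eps^2|\rho D_tg-\Delta g|\lesssim|g|+\av{|\phi|}+\eps$. By \eqref{mr} and interpolation,
\begin{equation}\label{gest}
\eps^2\|g\|_{W_p^{2,1}}+\eps\|\nabla g\|_{L^p}\lesssim\cY(t).
\end{equation}

\emph{Step 2: The radiative force.} Put
\[
q_0=\tfrac{4\pi}3(4Bu_0-\nabla B),\qquad j=\eps^{-1}\av{\beta\phi}-q_0,\qquad r=|w|+|g|+\av{|\phi|}+\eps+e^{-\lambda\eta}+e^{-\lambda\tau}.
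\]
Expanding $Q$ gives $F=\eps^{-1}\av{\beta\psi}-\av{\beta(\beta\cdot u)(\psi+3T^4)}+O(\eps)$. Therefore
\begin{equation}\label{F1}
F-F^a=j+O(r),\qquad\eps|F-F^a|\lesssim\av{|\phi|}+\eps.
\end{equation}
To remove the factor $\eps^{-1}$ in a weaker norm, we use the first moments
\begin{align*}
\eps\partial_t\av{\beta\psi}+\dv\av{\beta\otimes\beta\,\psi}&=-F,\\
\eps\partial_t\av{\beta\psi^a}+\dv\av{\beta\otimes\beta\,\psi^a}&=-F^a+O(\eps+e^{-\lambda\tau}).
\end{align*}
These follow from \eqref{e4} and from the equations for $\bar\psi$ and $\hat\psi$. By \eqref{F1}, their difference is
\begin{equation}\label{j}
\eps^2\partial_tj+j=-\dv\av{\beta\otimes\beta\,\phi}+O(r),\qquad j|_{t=0}=-q_0|_{t=0}.
\end{equation}
The operator $\mathcal Pf=\eps^{-2}\int_0^te^{-(t-t')/\eps^2}f(t')\,dt'$ is a contraction on $L^p(\Omega_t)$. It satisfies $\mathcal Pe^{-\lambda\eta}\le e^{-\lambda\eta}$ and $\mathcal Pe^{-\lambda\tau}\lesssim e^{-\lambda\tau}$. Solving \eqref{j}, we obtain
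\begin{equation}\label{F2}
F-F^a=-\dv\mathcal P\av{\beta\otimes\beta\,\phi}+O(r+\mathcal Pr).
\end{equation}

\emph{Step 3: The velocity.} The equation for $w$ is
\[
\rho D_tw-Lw=-\nabla(\sigma T+\rho^ag)+F-F^a-R_u-\sigma(\partial_t+u^a\cdot\nabla)u^a-\rho\,w\cdot\nabla u^a.
\]
By \eqref{bds} and $|\sigma|\lesssim\eps^2\tau$, the last two terms are $O(|\sigma|+|w|+\eps)$. Also
\[
\eps|\nabla(\sigma T+\rho^ag)|\lesssim|\sigma|+\eps|\nabla\sigma|+|g|+\eps|\nabla g|.
\]
By \eqref{gest}, \eqref{F1} and Lemma \ref{lm:resf}, the right side of the equation has $L^p$ norm at most $C\eps^{-1}\cY(t)$.

For the weaker norm, Hardy's inequality gives
\[
\int_\Omega e^{-\lambda\eta}|\zeta|\lesssim\eps\int_\Omega\frac{|\zeta|}d\lesssim\eps\|\nabla\zeta\|_{p'}\qquad\text{for }\zeta\in W_0^{1,p'}.
\]
So every term that is $O(e^{-\lambda\eta})$ has norm $O(\eps)$ in $W^{-1,p}$. By \eqref{F2} and Lemma \ref{lm:resf}, the right side splits as $f'+f''$ with
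\[
\|f'\|_{L^pW^{-1,p}}\lesssim\cY(t),\qquad|f''|\lesssim e^{-\lambda\tau}.
\]
In particular $\|f''\|_{L^p}\lesssim1$ and $\|f''\|_{L^1L^p}\lesssim\eps^2$. Lemma \ref{lm:lame} now yields
\begin{equation}\label{west}
\|w\|_{L^\infty L^p}+\|\nabla w\|_{L^p}+\eps\|w\|_{W_p^{2,1}}\lesssim\cY(t).
\end{equation}

\emph{Step 4: The density.} We have
\[
D_t\sigma=f:=-\rho\dv w-\sigma\dv u^a-w\cdot\nabla\rho^a-R_\rho.
\]
By \eqref{bds}, \eqref{boot} and Lemma \ref{lm:resf},
\[
|f|+\eps|\nabla f|\lesssim|\sigma|+\eps|\nabla\sigma|+|\nabla w|+\eps|\nabla^2w|+|w|/d+\eps.
\]
The flow of $u$ preserves $\Omega$ and is uniformly bi-Lipschitz. Integrating along it, and using Hardy's inequality and \eqref{west}, we find
\begin{equation}\label{sest}
\|\sigma(t)\|_p+\eps\|\nabla\sigma(t)\|_p\lesssim\cY(t).
\end{equation}

\emph{Step 5: Conclusion.} Lemma \ref{lm:ent}, \eqref{west} and \eqref{sest} give
\[
Y(t)^p\lesssim\eps^p+\int_0^tkY^p\,dt'.
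\]
Since $\int_0^{t_*}k\,dt\lesssim1$, Gronwall's lemma shows that $Y+\cY\lesssim\eps$ on $[0,t_1]$.

Extend $w$ and $g$ by zero to negative times. Since $p>5$, the Sobolev embeddings on balls and parabolic cylinders of radius $\eps$ give
\begin{align*}
\|\sigma(t)\|_\infty&\lesssim\eps^{-3/p}\big(\|\sigma(t)\|_p+\eps\|\nabla\sigma(t)\|_p\big),\\
\|g\|_{L^\infty}&\lesssim\eps^{-5/p}\big(\|g\|_{L^p}+\eps^2\|g\|_{W_p^{2,1}}\big),\\
\|w\|_{L^\infty}\lesssim\|\nabla w\|_{L^\infty}&\lesssim\eps^{-5/p}\big(\|\nabla w\|_{L^p}+\eps\|w\|_{W_p^{2,1}}\big).
\end{align*}
Each right side is $O(\eps^{1-5/p})$. Together with \eqref{phiinf}, this proves \eqref{main1} and \eqref{main2} on $[0,t_1]$, with constants independent of $t_1$. For small $\eps$, \eqref{boot} therefore holds with $\kappa/2$ in place of $\kappa$.

By Lemma \ref{lm:loc}, a unique strong solution exists for a short time. The left side of \eqref{boot} is continuous and vanishes at $t=0$. Let $t_2\le t_*$ be the supremum of the times up to which the solution exists and satisfies \eqref{boot}. By \eqref{gest} and \eqref{west}, $u,T\in W_p^{2,1}(\Omega_{t_2})$. Integration along characteristics then extends $\rho$ and $\psi$ to time $t_2$. If $t_2<t_*$, Lemma \ref{lm:loc} continues the solution beyond $t_2$, and \eqref{boot} persists for some time. This is a contradiction, so $t_2=t_*$.
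\end{proof}

\begin{rem}\label{rem:opt}
By \eqref{main1}, $j$ is bounded in $L^p$, and the right side of \eqref{j} tends to zero in distributions. Hence $\eps^{-1}\av{\beta\phi}\to q_0$ in distributions. Unless the limiting radiative flux $q_0$ vanishes identically, it follows that $\|\phi\|_{L^1(\Omega_{t_*}\times\mathbb S^2)}\ge c\eps$. Thus the rate in \eqref{main1} cannot be improved.
\end{rem}

\appendix
\section{Local existence for fixed $\eps$}
\begin{lemma}\label{lm:loc}
Fix $\eps>0$ and $p>5$. At a time $t_0<t_*$, let the data satisfy $0<\rho^\circ\in W^{1,p}$, $u^\circ,T^\circ\in W^{2-2/p,p}$, $\eps\max|u^\circ|<1$ and $\psi^\circ\in L^\infty$, with $u^\circ=0$ and $T^\circ=T_b(t_0)$ on $\partial\Omega$. Then \eqref{e1}--\eqref{bc} has a strong solution on some interval $[t_0,t_0+\ell]$. Strong solutions with the same data coincide.
\end{lemma}

\begin{proof}
Let $U_*\in W_p^{2,1}$ take the prescribed initial and boundary values of $U=(u,T)$. Let $\mathcal B$ be the set of all $U$ on $[t_0,t_0+\ell]$ with these values and with $\|U-U_*\|_{W_p^{2,1}}\le1$. Since $p>5$, the convex set $\mathcal B$ is compact in $C_tC_x^1$, and its elements are uniformly close to $(u^\circ,T^\circ)$ in this norm as $\ell\to0$.

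For $U\in\mathcal B$, solve \eqref{e1} and \eqref{e4} by characteristics. Then $\psi$ is bounded, $\rho$ is bounded in $C_tW^{1,p}$, and $\|\rho-\rho^\circ\|_{L^\infty}\to0$ as $\ell\to0$, all uniformly on $\mathcal B$. Define $U'$, with the same data, by
\[
\rho^\circ\partial_tU'-(Lu',\Delta T')=(\rho^\circ-\rho)\partial_tU+\mathcal N.
\]
Here $\mathcal N$ collects the remaining terms of \eqref{e2}--\eqref{e3}, evaluated at $(\rho,U,\psi)$, and is bounded in $L^\infty L^p$. The difference $U'-U_*$ solves a problem whose source tends to zero in $L^p$ as $\ell\to0$. By Step 1 of Lemma \ref{lm:lame}, $U'\in\mathcal B$ for small $\ell$. If $U_n\to U$ in $C_tC_x^1$, then $\rho_n,\psi_n$ converge uniformly and the sources converge weakly in $L^p$. Thus $U\mapsto U'$ is continuous, and Schauder's theorem gives a solution.

For uniqueness, let $(\sigma,w,g,\phi)$ be the difference of two solutions, indexed by $1$ and $2$. Put
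\[
\mathcal E=\|\sigma\|_2^2+\|\sqrt{\rho_1}\,(w,g)\|_2^2+\|\phi\|_2^2.
\]
The radiative terms are Lipschitz in $(u,T,\psi)$, and $\nabla U_1,\nabla U_2$ are bounded. We test the difference equations with $(\sigma,w,g,\phi)$, integrate the pressure term by parts and use $H_0^1\subset L^6$. This gives
\[
\mathcal E'+c\|\nabla(w,g)\|_2^2\le C_\eps\big(1+\|\nabla\rho_2\|_3^2+\|\partial_tU_2\|_3^2\big)\mathcal E.
\]
The coefficient is integrable in time, so $\mathcal E=0$.
\end{proof}

\end{document}
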